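\documentclass[a4paper,oneside,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hloc}{H^1_{\rm loc}}

\title[Convection-diffusion in an infinite cylinder]{Convection-diffusion in an infinite cylinder:\\ a short proof by flux balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convection-diffusion equation, infinite cylinder, effective drift, flux, stabilization at infinity, Fredholm alternative.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pettersson and Piatnitski on bounded solutions of a Neumann problem for a convection-diffusion equation in a cylinder with two periodic ends. Multiplication by a positive adjoint solution of zero flux puts the bounded solutions, modulo constants, in one-to-one correspondence with certain solutions of a scalar first order difference equation. All combinations of signs of the effective drifts are read off from this equation. The theory of the problem in a semi-infinite cylinder is not used.
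\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the problem
\begin{equation}\label{eq:u}
\left\{
\begin{aligned}
-\operatorname{div}(a\nabla u)+b\cdot\nabla u&=f &&\text{in }\GG=\mathbb R\times Q,\\
a\nabla u\cdot\nu&=g &&\text{on }\Sigma=\mathbb R\times\partial Q,
\end{aligned}
\right.
\end{equation}
where $Q$ is a bounded Lipschitz domain and $\nu$ is the outer normal. The coefficients are bounded and measurable, each end of $\GG$ carries its own periodic structure, and $f,g$ decay exponentially. The two periodic structures have effective axial drifts, $\bar b^+$ on the right and $\bar b^-$ on the left. Our aim is a short proof of the following result of Pettersson and Piatnitski \cite{PP}.

If $\bar b^+<0$ and $\bar b^->0$, there is exactly one bounded solution with any prescribed pair of limits at $\pm\infty$.

If exactly one of these two inequalities holds, there is a bounded solution, and it is unique modulo constants.

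If neither holds, the adjoint problem has a positive solution $p$, unique up to a factor. It decays exponentially at an end with nonzero drift and approaches a periodic function at an end with zero drift. A bounded solution of \eqref{eq:u} exists precisely when
\begin{equation}\label{eq:orth}
\int_\GG fp\,dx+\int_\Sigma gp\,d\sigma=0,
\end{equation}
and it is then unique modulo constants.

In every case bounded solutions tend exponentially to constants at both ends.

Our proof imitates the solution of $-u''+bu'=f$ on the line. There the integrating factor $p=\exp(-\int b)$ gives $\Phi'=-pf$ for the flux $\Phi=pu'$. One has to choose the constant of integration so that $u'=\Phi/p$ is integrable. An end where $p$ grows exponentially imposes no condition, and an end where $p$ is bounded forces $\Phi\to0$. In the cylinder the integrating factor is a positive adjoint solution of zero flux, which exists for \emph{all} signs of the drifts. Two facts are then needed. One energy inequality for $\log(p/p^\pm)$, with $p^\pm$ the periodic adjoint solutions, gives the behaviour of $p$ (Lemma~\ref{l:log}). One estimate, which involves neither drifts nor periodicity, replaces the formula $u'=\Phi/p$ (Proposition~\ref{p:key}).

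Stabilization in a half-cylinder was studied in \cite{LaPa} for operators in divergence form, and in \cite{Pia,PaPi} for operators with convection. The kernel of the adjoint operator in a long cylinder is described in \cite{AlPi}. The proof in \cite{PP} rests on the half-cylinder theorems of \cite{PaPi} and on arguments of \cite{AlPi}, and derives separate a priori estimates in each of the three cases. We need none of these. For zero drifts, a toroidal cross-section and smoother coefficients, the adjoint solution was studied probabilistically in \cite{HM}. It was treated in \cite{YZ} by energy estimates and a quotient identity that exploits zero flux.

Several of our devices are borrowed. The construction of $p$ from Neumann problems in growing cylinders, the test function $pu$, and the splitting of the data into unit cells occur in \cite{PP}. Division by $p^\pm$ is used in \cite{AlPi,PP}. Logarithmic test functions and the decay of oscillation through Harnack's inequality go back to \cite{Moser}. Bounding the energy of a tail by that of its first cell is the usual proof of Saint-Venant's principle \cite{Toupin}. A related one-dimensional description, by a potential and a conserved current, is known for random walks on a strip \cite{BG,DG}. What we add is the reduction of all cases to one difference equation, and the two estimates that justify it.

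Section~\ref{s:1} contains the assumptions. Section~\ref{s:2} deals with the adjoint problem and Section~\ref{s:3} with the reduction. The three cases are settled in Sections~\ref{s:4}--\ref{s:6}. The standard facts on bounded domains that we use are stated in Section~\ref{s:7}.

\section{Problem statement}\label{s:1}

Let $Q\subset\mathbb R^{d-1}$ be a bounded Lipschitz domain. For integers $m<n$ we write
\[
G_m^n=(m,n)\times Q,\quad G_n=G_n^{n+1},\quad \Sigma_n=(n,n+1)\times\partial Q,\quad S_n=\{n\}\times Q .
\]
The norm of $L^2(G_n)$ is $\|\cdot\|_n$, and $\av w_n$ is the mean of $w$ over $S_n$. The space $\Hloc$ consists of the functions that lie in $H^1(G_{-k}^k)$ for every $k$. Its subspace $V$ consists of the functions that are constant near each end, and $V_0\subset V$ of those with bounded support. Integrals without a domain are over $\GG$.

\begin{definition}
A function $u\in\Hloc$ is a solution of \eqref{eq:u} if
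\[
\int (a\nabla u\cdot\nabla v+v\,b\cdot\nabla u)=F(v):=\int fv+\int_\Sigma gv\,d\sigma\qquad\text{for all }v\in V_0 .
\]
It is called bounded if $\sup_n\|u\|_n<\infty$. Solutions in $G_m^n$ are defined by test functions supported in $\{m<x_1<n\}$.
\end{definition}

The assumptions are those of \cite{PP}.
\begin{itemize}
\item[\bf(H1)] $a,b\in L^\infty(\GG)$, and $(a,b)=(a^\pm,b^\pm)$ for $\pm x_1>1$, where $a^\pm,b^\pm$ are $1$-periodic in $x_1$.
\item[\bf(H2)] $a$ is symmetric and $a\xi\cdot\xi\ge\Lambda|\xi|^2$, with $\Lambda>0$.
\item[\bf(H3)] $\rho_n:=\|f\|_n+\|g\|_{L^2(\Sigma_n)}\le C_0e^{-\gamma_0|n|}$, with $\gamma_0>0$.
\end{itemize}

The adjoint problem, $\operatorname{div}J_P=0$ in $\GG$ and $J_P\cdot\nu=0$ on $\Sigma$, is understood as
\begin{equation}\label{eq:adj}
\int J_P\cdot\nabla v=0\quad\text{for all }v\in V_0,\qquad\text{where } J_P=a\nabla P+bP .
\end{equation}
Let $\eta_n=\min\{1,(x_1-n)_+\}$. Then $V$ is spanned by $V_0$, the constants and any one $\eta_n$. Hence the \emph{flux} $\beta=\int_{G_n}J_P\cdot e_1$ of a solution $P$ does not depend on $n$, and
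\begin{equation}\label{eq:flux}
\int J_P\cdot\nabla v=\beta\,\big(v(+\infty)-v(-\infty)\big),\qquad v\in V .
\end{equation}
Let $p^\pm$ be the positive periodic solutions of \eqref{eq:adj} for the coefficients $a^\pm,b^\pm$, with $\int_{G_0}p^\pm=1$ (see Lemma~\ref{l:kernel}). The effective drifts are their fluxes:
\[
\bar b^\pm=\int_{G_0}(a^\pm\nabla p^\pm+b^\pm p^\pm)\cdot e_1 .
\]
We call the right end \emph{closed} if $\bar b^+\ge0$, and the left end \emph{closed} if $\bar b^-\le0$. Otherwise an end is \emph{open}. The reflection $x_1\mapsto-x_1$ reverses fluxes, so it exchanges the ends and preserves their type.

Positive constants $C,\gamma,\delta$ depend only on $d,Q,\Lambda,\|a\|_\infty,\|b\|_\infty,\bar b^\pm$ and $\gamma_0$. Put
\[
M=\|(1+x_1^2)f\|_{L^2(\GG)}+\|(1+x_1^2)g\|_{L^2(\Sigma)} .
\]
By the Cauchy--Schwarz inequality and (H3), $\sum_n(1+|n|)\rho_n\le CM$ and $M\le CC_0$. The limits $K^\pm$ of a bounded solution will satisfy, for a suitable $\kappa\ge0$ and all $n\ge0$,
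\begin{gather}
\|\nabla u\|_{L^2(\GG)}+|K^+-K^-|+\sup_j\|u-K^+\|_j\le C(M+\kappa),\label{eq:E1}\\
\|u-K^-\|_{L^2(G_{-\infty}^{-n})}+\|u-K^+\|_{L^2(G_n^{\infty})}+\|\nabla u\|_{L^2(\GG\setminus G_{-n}^n)}\le C(C_0+\kappa)e^{-\gamma n}.\label{eq:E2}
\end{gather}

\begin{remark}
The constants are displayed differently in \cite{PP}, and two corrections are necessary. First, $C$ cannot depend on $\Lambda,d,Q$ alone. For $a=I$, $b=-t\operatorname{sign}(x_1)e_1$ and $f=g=0$, the solution $u=\operatorname{sign}(x_1)(1-e^{-t|x_1|})$ has $\|\nabla u\|_{L^2(\GG)}^2=|Q|t$ and $\|u-1\|^2_{L^2(G_0^\infty)}=|Q|/(2t)$. Second, $C_0$ in \eqref{eq:E2} cannot be replaced by $M$ or by $|K^+|+|K^-|$. For $a=I$ and $u=\psi(x_1-n)$ with $0\ne\psi\in C_0^\infty(0,1)$, we have $K^\pm=0$ and $M=O(n^2)$, while the left side of \eqref{eq:E2} does not depend on $n$.
\end{remark}

We often use the Poincar\'e and trace inequalities in the form
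\begin{equation}\label{eq:poin}
\|w-\av w_j\|_{H^1(G_n)}+\|w-\av w_j\|_{L^2(\Sigma_n)}\le C\|\nabla w\|_n,\qquad j=n,\,n+1 .
\end{equation}
For $m<n$ we also use the function
\begin{equation}\label{eq:cut}
\tilde w=(1-\eta_m)\av w_m+(\eta_m-\eta_n)w+\eta_n\av w_n\in V .
\end{equation}
It equals $w$ in $G_{m+1}^n$, and its gradient vanishes outside $G_m^{n+1}$. In the cells $G_j$, $j=m,n$, it satisfies $|w-\tilde w|\le|w-\av w_j|$ and $\|w-\tilde w\|_{H^1(G_j)}\le C\|\nabla w\|_j$.

\section{The adjoint problem}\label{s:2}

For a positive solution $P$ of \eqref{eq:adj} we put $P_n=\max_{\overline G_n}P$. By Harnack's inequality (Lemma~\ref{l:local}), $P$ is comparable to $P_n$ in $G_n$, and $P_{n+1}$ is comparable to $P_n$. In particular $C^{-1}\le p^\pm\le C$.

\begin{theorem}\label{t:p}
Under {\rm(H1)--(H2)}, problem \eqref{eq:adj} has a positive solution $p$ with zero flux and $p_0=1$. For $0\le m\le n$ it has the following properties.
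\begin{itemize}
\item[(i)] If $\bar b^+>0$, then $p_n\le Ce^{-\delta(n-m)}p_m$.
\item[(ii)] If $\bar b^+<0$, then $p_m\le Ce^{-\delta(n-m)}p_n$.
\item[(iii)] If $\bar b^+=0$, then $C^{-1}\le p\le C$ and $|p-c^+p^+|\le Ce^{-\delta x_1}$ in $G_0^\infty$, for some $c^+>0$.
\end{itemize}
The reflected statements hold at the left end, with $-\bar b^-$ and $p^-$ in place of $\bar b^+$ and $p^+$.
\end{theorem}

The proof uses two lemmas. The first compensates for the possible unboundedness of $\nabla P$.

\begin{lemma}\label{l:mult}
If $P$ is a positive solution of \eqref{eq:adj} in $G_{n-1}^{n+2}$ and $w\in H^1(G_n)$, then
\[
\|w\nabla\log P\|_n\le C\|w\|_{H^1(G_n)},\qquad \|wJ_P\|_n\le CP_n\|w\|_{H^1(G_n)} .
\]
\end{lemma}

\begin{proof}
By truncation we may take $w$ bounded. Extend it, by reflection in the bases and a cut-off, to a function supported in $\{n-1<x_1<n+2\}$ with comparable $H^1$ norm. The test function $w^2/P$ gives
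\[
\Lambda\int w^2|\nabla\log P|^2\le C\int\big(|w|+|\nabla w|\big)\,|w\nabla\log P|+C\int|w||\nabla w| .
\]
Young's inequality yields the first bound. The second follows from $J_P=P(a\nabla\log P+b)$.
\end{proof}

\begin{lemma}\label{l:log}
Let $m<n$, and let $r$ and $P$ be positive solutions of \eqref{eq:adj} in $G_{m-1}^{n+2}$ with fluxes $0$ and $\beta$, respectively. Put $\ell=\log(r/P)$ and $D_j=\int_{G_j}P|\nabla\ell|^2$. Then $D_j\le CP_j$ and $\beta^2\le CP_jD_j$ for $m\le j\le n$, and
\begin{equation}\label{eq:log}
\Lambda\sum_{m<j<n}D_j+\beta\big(\av\ell_n-\av\ell_m\big)\le C(D_m+D_n).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l:mult} with $w=1$, applied to $r$ and $P$, gives $D_j\le CP_j$. Since $J_r=e^\ell(J_P+Pa\nabla\ell)$, for any function $s$ we have
\[
W_s:=e^{-s}J_r-J_P=(e^{\ell-s}-1)J_P+e^{\ell-s}Pa\nabla\ell .
\]
By Harnack's inequality $|\ell-\av\ell_j|\le C$ in $G_j$. So Lemma~\ref{l:mult} and \eqref{eq:poin} give
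\begin{equation}\label{eq:W}
\|W_s\|_j\le CP_j\|\nabla\ell\|_j\qquad\text{whenever }|\ell-s|\le|\ell-\av\ell_j|\text{ in }G_j .
\end{equation}
For the constant $s=\av\ell_j$ we have $\int_{G_j}W_s\cdot e_1=-\beta$, whence $\beta^2\le CP_jD_j$.

Now take $s=\tilde\ell$, as in \eqref{eq:cut}. By \eqref{eq:flux},
\[
\int W_s\cdot\nabla s=-\int J_r\cdot\nabla e^{-s}-\int J_P\cdot\nabla s=-\beta\big(\av\ell_n-\av\ell_m\big).
\]
In $G_{m+1}^n$ the integrand on the left is $Pa\nabla\ell\cdot\nabla\ell$. By \eqref{eq:W}, the cells $G_m$ and $G_n$ contribute at most $C(D_m+D_n)$ in absolute value. This proves \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:p}]
Let $p^k$ be the positive function given by Lemma~\ref{l:kernel} in $G_{-k}^k$, with $\max_{\overline G_0}p^k=1$. On each fixed cell, for large $k$, these functions are uniformly bounded above and below by Harnack's inequality, and bounded in $H^1$ by Lemma~\ref{l:mult}. A weak limit $p$ in $\Hloc$ is positive and satisfies $\int J_p\cdot\nabla v=0$ for all $v\in V$. So it has zero flux, and we normalize it by $p_0=1$.

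Apply Lemma~\ref{l:log} with $r=p$, $P=p^+$, $\beta=\bar b^+$ and $2\le m<n$. The first two cells are covered by Harnack's inequality. We have $\av\ell_j=\log p_j+O(1)$ and $(\bar b^+)^2/C\le D_j\le C$. Hence \eqref{eq:log} gives
\[
\bar b^+\log(p_n/p_m)\le C-(\bar b^+)^2(n-m)/C ,
\]
which proves both (i) and (ii).

If $\bar b^+=0$, then \eqref{eq:log} shows that $\sum_jD_j<\infty$. Letting $n\to\infty$, we see that the tails $T_m=\sum_{j\ge m}D_j$ satisfy $T_{m+1}\le C(T_m-T_{m+1})$. Thus $\|\nabla\ell\|_j\le Ce^{-\delta j}$. By \eqref{eq:poin}, $\|\ell-\ell_\infty\|_j\le Ce^{-\delta j}$ for a constant $\ell_\infty$, and $|\ell|\le C$ in $G_2^\infty$. With $c^+=e^{\ell_\infty}$ we get $\|p-c^+p^+\|_j\le Ce^{-\delta j}$. Since $p-c^+p^+$ solves \eqref{eq:adj} in $G_1^\infty$, Lemma~\ref{l:local} makes this bound pointwise.
\end{proof}

\section{Reduction to a difference equation}\label{s:3}

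From now on $p$ is the function of Theorem~\ref{t:p} and $J=J_p$. Put
\[
\mu_n=\int_{G_n}fp\,dx+\int_{\Sigma_n}gp\,d\sigma,\qquad\text{so that }|\mu_n|\le Cp_n\rho_n .
\]

\begin{theorem}\label{t:red}
Assume {\rm(H1)--(H3)}. To each solution $u$ of \eqref{eq:u} there corresponds a sequence $(\Phi_n)_{n\in\mathbb Z}$, depending linearly on $(u,f,g)$, such that
\begin{equation}\label{eq:diff}
\Phi_n-\Phi_{n+1}=\mu_n
\end{equation}
and
\begin{equation}\label{eq:Phi}
|\Phi_n|\le Cp_n\big(\|\nabla u\|_n+\rho_n\big).
\end{equation}
The map $u\mapsto\Phi$ is a bijection from the bounded solutions, taken modulo constants, onto the solutions of \eqref{eq:diff} that tend to zero at every closed end. Each bounded solution satisfies \eqref{eq:E1}--\eqref{eq:E2} with $\kappa=|\Phi_0|$ and some constants $K^\pm$.
\end{theorem}

For smooth data, $\Phi_n$ is the flux of $pa\nabla u-uJ$ through $S_n$.

\subsection{The equation in conservative form}
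For $u\in\Hloc$ and $v\in V$ put
\[
B(u,v)=\int(pa\nabla u-uJ)\cdot\nabla v .
\]
By Lemma~\ref{l:mult}, this is finite and depends continuously on $u\in\Hloc$. Since $p$ has zero flux, it does not change when a constant is added to $u$. Moreover,
\begin{equation}\label{eq:prod}
\int J\cdot\nabla(uv)=0\quad(u\in\Hloc,\ v\in V_0),\qquad \int J\cdot\nabla(v^2)=0\quad(v\in V).
\end{equation}
For essentially bounded $u,v$ this is \eqref{eq:flux}, and the general case follows by truncation and Lemma~\ref{l:mult}. The second identity gives
\begin{equation}\label{eq:coer}
B(v,v)=\int pa\nabla v\cdot\nabla v,\qquad v\in V .
\end{equation}
The first gives $\int (a\nabla u\cdot\nabla(pv)+pv\,b\cdot\nabla u)=B(u,v)$ for $v\in V_0$. By Lemma~\ref{l:mult}, multiplication by $p$ maps $V_0$ onto itself. Therefore \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:cons}
B(u,v)=F(pv)\qquad\text{for all }v\in V_0 .
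\end{equation}

In the next statement the test functions range over all of $V$, which amounts to prescribing the flux.

\begin{proposition}\label{p:key}
Let $H$ be a vector field for which $\lambda_n=\|H\|_n/p_n$ is bounded. There is a function $u\in\Hloc$, unique modulo constants, such that $\sup_n\|\nabla u\|_n<\infty$ and
\begin{equation}\label{eq:H}
B(u,v)=\int H\cdot\nabla v\qquad\text{for all }v\in V .
\end{equation}
For some $\theta\in(0,1)$ depending only on $d,Q,\Lambda,\|a\|_\infty,\|b\|_\infty$, it satisfies
\begin{equation}\label{eq:key}
\|\nabla u\|_m\le C\sum_n\theta^{|m-n|}\lambda_n .
\end{equation}
\end{proposition}

\begin{proof}
Let $V^k$ consist of the $v\in V$ with $\nabla v=0$ outside $G_{-k}^k$. By \eqref{eq:coer} and the Lax--Milgram lemma in $V^k/\mathbb R$, there is a unique $u^k\in V^k/\mathbb R$ satisfying \eqref{eq:H} for all $v\in V^k$. We claim that $u^k$ obeys \eqref{eq:key} for $|m|\le k-2$, with constants independent of $k$.

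By linearity we may assume that $H$ is supported in one cell $G_n$ and that $\lambda_n=1$. Taking $v=u^k$ gives $\int p|\nabla u^k|^2\le Cp_n$. Hence
\begin{equation}\label{eq:near}
\|\nabla u^k\|_m\le C\qquad\text{for }|m-n|\le3 .
\end{equation}
By symmetry it remains to treat $n+3\le m\le k-2$. In $G_{n+1}^k$ the function $u^k$ solves the homogeneous problem \eqref{eq:u}. For $n+2\le j\le k-2$ let $t=\max_{\overline S_j}u^k$. Put $w=(u^k-t)_+$ for $x_1>j$ and $w=0$ elsewhere. Then $w\in V^k$ and
\[
B(w,w)=B(u^k-t,w)=0,
\]
so $w=0$ by \eqref{eq:coer}. The same argument applies to $-u^k$. Thus the oscillation $\omega_j$ of $u^k$ over $G_j^\infty$ equals its oscillation over $S_j$.

Harnack's inequality in $G_{j+1}$, applied to $u^k-\inf_{G_j^\infty}u^k$, now gives $\omega_{j+1}\le\theta\omega_j$ for $n+2\le j\le k-3$, with $\theta=1-1/C$. Also $\omega_{n+2}\le C$, by \eqref{eq:near}, Poincar\'e's inequality and Lemma~\ref{l:local}(b). Caccioppoli's inequality yields $\|\nabla u^k\|_m\le C\omega_{m-1}\le C\theta^{m-n}$, and the claim is proved.

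\emph{Existence.} Normalize $\av{u^k}_0=0$ and take a weak limit in $\Hloc$. It satisfies \eqref{eq:H} and \eqref{eq:key}.

\emph{Uniqueness.} Let $u$ solve \eqref{eq:H} with $H=0$, and let $N=\sup_n\|\nabla u\|_n<\infty$. Define $\tilde u\in V^k$ by \eqref{eq:cut} with $m=-k$, $n=k-1$. For $v\in V^k$,
\[
B(\tilde u,v)=B(\tilde u-u,v)=\int_{G_{-k}^k}\tilde H\cdot\nabla v,\qquad \tilde H=pa\nabla(\tilde u-u)-(\tilde u-u)J .
\]
The field $\tilde H$ vanishes in $G_{-k}^k$ except in the two extreme cells, where $\|\tilde H\|_j\le Cp_jN$ by Lemma~\ref{l:mult}. The claim gives $\|\nabla u\|_m\le CN\theta^{k-|m|}$ for $|m|\le k-2$. Letting $k\to\infty$, we get $\nabla u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:red}}
\emph{Definition of $\Phi$.} By \eqref{eq:poin} and the Riesz theorem, there is a field $H^0$, linear in $(f,g)$, such that $\|H^0\|_n\le Cp_n\rho_n$ and
\[
\int_{G_n}H^0\cdot\nabla v=\int_{G_n}fp\,(v-\av v_{n+1})+\int_{\Sigma_n}gp\,(v-\av v_{n+1})\,d\sigma,\qquad v\in H^1(G_n).
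\]
For a solution $\Phi$ of \eqref{eq:diff}, put $H^\Phi=H^0+|Q|^{-1}\Phi_ne_1$ in $G_n$. For $v\in V_0$, summation by parts gives
\[
\int H^\Phi\cdot\nabla v=F(pv)-\sum_n\mu_n\av v_{n+1}+\sum_n\Phi_n\big(\av v_{n+1}-\av v_n\big)=F(pv).
\]
By \eqref{eq:cons}, a function $u$ solves \eqref{eq:u} if and only if it satisfies \eqref{eq:H} with $H=H^\Phi$ for all $v\in V_0$. The solutions of \eqref{eq:diff} differ by constants, and adding $c$ to $\Phi$ adds $c$ to $\int H^\Phi\cdot\nabla\eta_0$. So for each solution $u$ there is exactly one $\Phi$ for which \eqref{eq:H} holds with $H=H^\Phi$ on all of $V$. This is the sequence we assign to $u$. Taking $v=\eta_n$, and subtracting $\av u_n$ from $u$, we obtain \eqref{eq:Phi} from Lemma~\ref{l:mult} and \eqref{eq:poin}.

\smallskip
\emph{The flux of a bounded solution vanishes at a closed end.} If $u$ is bounded, then $\sup_n\|u\|_{H^1(G_n)}<\infty$ by Caccioppoli's inequality. Suppose that the right end is closed, so that $p\le C$ in $G_0^\infty$. Take $v=\zeta u$ in \eqref{eq:cons}, with $\zeta=\eta_0-\eta_n$, $n\ge1$. By \eqref{eq:prod},
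\[
\int\zeta\,pa\nabla u\cdot\nabla u=F(p\zeta u)-\int\big(u\,pa\nabla u-\tfrac12u^2J\big)\cdot\nabla\zeta .
\]
The right side is bounded in $n$, because $\sum_j\rho_j<\infty$ and $\nabla\zeta$ is supported in two cells. Hence $p_n\|\nabla u\|_n^2\to0$, and \eqref{eq:Phi} gives $\Phi_n\to0$ as $n\to+\infty$. The left end is symmetric.

\smallskip
\emph{Every such flux comes from a bounded solution.} Let $\Phi$ solve \eqref{eq:diff} and tend to zero at the closed ends. For $n\ge0$ we have $\Phi_n=\sum_{j\ge n}\mu_j$ if the right end is closed, and $\Phi_n=\Phi_0-\sum_{0\le j<n}\mu_j$ in any case. Theorem~\ref{t:p} therefore gives
\[
\frac{|\Phi_n|}{p_n}\le C\begin{cases}
\sum_{j\ge n}\rho_j&\text{if the right end is closed},\\[1mm]
|\Phi_0|e^{-\delta n}+\sum_{0\le j<n}e^{-\delta(n-j)}\rho_j&\text{if it is open}.
\end{cases}
\]
The reflected bounds hold for $n<0$. Consequently $\lambda_n=\|H^\Phi\|_n/p_n\le C(\rho_n+|\Phi_n|/p_n)$ satisfies
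\[
\sum_n\lambda_n\le C(M+|\Phi_0|),\qquad \lambda_n\le C(C_0+|\Phi_0|)e^{-\gamma|n|}.
\]
Proposition~\ref{p:key} provides a solution $u$ with flux $\Phi$. By \eqref{eq:key}, the numbers $\|\nabla u\|_n$ obey the same two bounds, with a smaller $\gamma$. By \eqref{eq:poin}, the limits $K^\pm=\lim_{n\to\pm\infty}\av u_n$ exist, and
\[
\|u-K^+\|_n\le C\sum_{j\ge n}\|\nabla u\|_j,\qquad \|u-K^-\|_n\le C\sum_{j\le n}\|\nabla u\|_j\qquad(n\in\mathbb Z).
\]
So $u$ is bounded and satisfies \eqref{eq:E1}--\eqref{eq:E2} with $\kappa=|\Phi_0|$. Any other bounded solution with flux $\Phi$ differs from $u$ by a constant, by the uniqueness in Proposition~\ref{p:key}. \qed

\section{The case $\bar b^+<0$, $\bar b^->0$}\label{s:4}

\begin{theorem}\label{t:1}
Assume {\rm(H1)--(H3)}, $\bar b^+<0$ and $\bar b^->0$. For any $K^+,K^-\in\mathbb R$, problem \eqref{eq:u} has exactly one bounded solution with these limits. It satisfies \eqref{eq:E1}--\eqref{eq:E2} with $\kappa=|K^+-K^-|$.
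\end{theorem}

\begin{proof}
Both ends are open. By Theorem~\ref{t:red}, the bounded solutions are the functions $u^0+th+c$ with $t,c\in\mathbb R$. Here $u^0$ is a bounded solution with $\Phi_0=0$, and $h$ is a bounded solution of the homogeneous problem with $\Phi\equiv1$.

By Lemma~\ref{l:local}, $h$ tends to its limits $h^\pm$ uniformly. It takes its values between them, since by Harnack's inequality a nonconstant homogeneous solution attains neither its supremum nor its infimum. Thus \eqref{eq:Phi} and Caccioppoli's inequality give
\[
1\le C\|\nabla h\|_0\le C|h^+-h^-| .
\]
So there is exactly one pair $t,c$ that produces the limits $K^\pm$. The limits of $u^0$ differ by at most $CM$. Hence the resulting solution has $|\Phi_0|=|t|\le C(|K^+-K^-|+M)$, and the estimates follow.
\end{proof}

\section{The case $\bar b^+\ge0$, $\bar b^->0$ (or $\bar b^+<0$, $\bar b^-\le0$)}\label{s:5}

\begin{theorem}\label{t:2}
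Assume {\rm(H1)--(H3)}, and let either $\bar b^+\ge0$, $\bar b^->0$, or $\bar b^+<0$, $\bar b^-\le0$. Then \eqref{eq:u} has a bounded solution, unique modulo constants. It satisfies \eqref{eq:E1}--\eqref{eq:E2} with $\kappa=0$.
\end{theorem}

\begin{proof}
Exactly one end is closed, and by symmetry we may take it to be the right one. Then $|\mu_j|\le C\rho_j$ for $j\ge0$. The only solution of \eqref{eq:diff} that vanishes at $+\infty$ is $\Phi_n=\sum_{j\ge n}\mu_j$, and $|\Phi_0|\le CM$. It remains to apply Theorem~\ref{t:red}.
\end{proof}

\section{The case $\bar b^+\ge0$, $\bar b^-\le0$}\label{s:6}

\begin{theorem}\label{t:3}
Assume {\rm(H1)--(H2)}, $\bar b^+\ge0$ and $\bar b^-\le0$. Then \eqref{eq:adj} has a positive solution $p\in\Hloc\cap C(\overline\GG)$, unique up to a factor, and $\sup p<\infty$. Normalize it by $\sup p=1$. In the half-cylinder $\{\pm x_1>0\}$ we have
\[
p\le Ce^{-\delta|x_1|}\quad\text{if }\bar b^\pm\ne0,\qquad
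|p-c^\pm p^\pm|\le Ce^{-\delta|x_1|}\quad\text{if }\bar b^\pm=0,
\]
where $c^\pm>0$. If both drifts are nonzero, then $p\in H^1(\GG)$.
\end{theorem}

\begin{theorem}\label{t:4}
Assume {\rm(H1)--(H3)}, $\bar b^+\ge0$ and $\bar b^-\le0$. Then \eqref{eq:u} has a bounded solution if and only if \eqref{eq:orth} holds. This solution is unique modulo constants and satisfies \eqref{eq:E1}--\eqref{eq:E2} with $\kappa=0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:3}}
The function of Theorem~\ref{t:p} satisfies $1\le\sup p\le C$ and has the stated behaviour at the ends. The last assertion follows from $\|\nabla p\|_n\le Cp_n$ (Lemma~\ref{l:mult}). Only uniqueness remains.

Let $P$ be any positive solution of \eqref{eq:adj}. Put $c=\inf(P/p)$ and $r=P-cp\ge0$, and suppose that $r\not\equiv0$. By Harnack's inequality $r>0$. Since $\inf(r/p)=0$ and $p$ is bounded, the same inequality gives $\inf_nr_n=0$. By Lemma~\ref{l:mult}, the flux of $r$ is at most $Cr_n$ in absolute value for every $n$, so it is zero.

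Apply Lemma~\ref{l:log} to the pair $r,p$. It gives $D_j\le C$ and $\Lambda\sum_{m<j<n}D_j\le C(D_m+D_n)$ for all $m<n$. So the series $\sum_{j\in\mathbb Z}D_j$ converges. Letting $m\to-\infty$ and $n\to+\infty$, we find that its sum is zero. Thus $r/p$ is a positive constant, which contradicts $\inf(r/p)=0$. Hence $P=cp$. \qed

\subsection{Proof of Theorem~\ref{t:4}}
Both ends are closed, and $|\mu_j|\le C\rho_j$ for all $j$. The only solution of \eqref{eq:diff} that vanishes at $+\infty$ is $\Phi_n=\sum_{j\ge n}\mu_j$, and $|\Phi_0|\le CM$. It vanishes at $-\infty$ if and only if $\sum_{j\in\mathbb Z}\mu_j=0$, which is \eqref{eq:orth}. Theorem~\ref{t:red} completes the proof. \qed

\section{Known results in a finite cylinder}\label{s:7}

Here we state the two standard results used above. The constants depend only on $d,Q,\Lambda,\|a\|_\infty$ and $\|b\|_\infty$.

\begin{lemma}\label{l:local}
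Let $D=G_{n-1}^{n+2}$ and $w\in H^1(D)$.
\begin{itemize}
\item[(a)] If $w$ solves \eqref{eq:u} in $D$, then Caccioppoli's inequality holds:
\[
\|\nabla w\|_n\le C\big(\|w\|_{L^2(D)}+\rho_{n-1}+\rho_n+\rho_{n+1}\big).
\]
\item[(b)] If $w$ solves in $D$ either \eqref{eq:u} with $f=g=0$ or \eqref{eq:adj}, then $w\in C(\overline G_n)$ and $\max_{\overline G_n}|w|\le C\|w\|_{L^2(D)}$. If also $w\ge0$ in $D$, then Harnack's inequality holds:
\[
\max_{\overline G_n}w\le C\min_{\overline G_n}w .
\]
\end{itemize}
\end{lemma}

Part (a) is obtained with the test function $\zeta^2w$, where $\zeta(x_1)$ is a cut-off. Part (b) is \cite[Theorems 8.17, 8.20, 8.22]{GT}. These theorems apply up to $\Sigma$ after a bi-Lipschitz flattening of the boundary and an even reflection, which preserve the form of both weak equations.

\begin{lemma}\label{l:kernel}
Let $D$ be a finite cylinder $G_{-k}^k$ or, for periodic coefficients, the cell $(\mathbb R/\mathbb Z)\times Q$. The functions $P\in H^1(D)$ with $\int_DJ_P\cdot\nabla v=0$ for all $v\in H^1(D)$ form a one-dimensional space, spanned by a function that is positive almost everywhere.
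\end{lemma}

For bounded Lipschitz domains see \cite{DV}. The periodic version, which is already needed to define $\bar b^\pm$, is in \cite[Section 2]{PaPi}.

\begin{thebibliography}{99}

\bibitem{AlPi} G.~Allaire, A.~Piatnitski, On the asymptotic behaviour of the kernel of an adjoint convection-diffusion operator in a long cylinder, \emph{Rev. Mat. Iberoam.} 33 (2017), 1123--1148.

\bibitem{BG} E.~Bolthausen, I.~Goldsheid, Lingering random walks in random environment on a strip, arXiv:0710.5854.

\bibitem{DG} D.~Dolgopyat, I.~Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.

\bibitem{DV} J.~Droniou, J.-L.~V\'azquez, Noncoercive convection-diffusion elliptic problems with Neumann boundary conditions, \emph{Calc. Var. Partial Differential Equations} 34 (2009), 413--434.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

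\bibitem{HM} M.~Hairer, C.~Manson, Periodic homogenization with an interface: the multi-dimensional case, \emph{Ann. Probab.} 39 (2011), 648--682.

\bibitem{LaPa} E.~M.~Landis, G.~P.~Panasenko, A variant of a theorem of Phragm\'en--Lindel\"of type for elliptic equations with coefficients periodic in all variables except one, \emph{Trudy Sem. Petrovsk.} 5 (1979), 105--136.

\bibitem{Moser} J.~Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{PaPi} I.~Pankratova, A.~Piatnitski, On the behaviour at infinity of solutions to stationary convection-diffusion equation in a cylinder, \emph{Discrete Contin. Dyn. Syst. Ser. B} 11 (2009), 935--970.

\bibitem{PP} I.~Pettersson, A.~Piatnitski, Stationary convection-diffusion equation in an infinite cylinder, \emph{J. Differential Equations} (2018), doi:10.1016/j.jde.2017.12.015; arXiv:1704.03893.

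\bibitem{Pia} A.~L.~Piatnitski, On the behaviour at infinity of the solution of a second-order elliptic equation given on a cylinder, \emph{Russian Math. Surveys} 37:2 (1982), 249--250.

\bibitem{Toupin} R.~A.~Toupin, Saint-Venant's principle, \emph{Arch. Rational Mech. Anal.} 18 (1965), 83--96.

\bibitem{YZ} P.~Yu, Y.~Zhang, Invariant densities on cylinders with an interface: existence, uniqueness, and exponential asymptotics, arXiv:2507.15536.

\end{thebibliography}

\end{document}
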